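\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\pl}{\preccurlyeq}
\newcommand{\area}{\operatorname{area}}

\title{Random irreducible triangulations: straight-line drawings in linear area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An irreducible triangulation is a triangulation of the 4-gon without separating triangle. Using transversal structures, Fusy showed that a random irreducible triangulation with $n$ vertices has, with high probability, a straight-line drawing on a grid of size about $11n/27\times 11n/27$. We prove that a grid of size $O(\sqrt n)\times O(\sqrt n)$ suffices. More generally, with high probability the triangulation can be drawn on every grid $W\times H$ with $WH\ge\kappa n$ and $\min(W,H)\ge n^{1/4+\epsilon}$, where $\kappa$ depends only on $\epsilon$. The bound on the area is optimal up to the constant, and the exponent $1/4$ is optimal.
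\end{abstract}

\section{Introduction}

A \emph{straight-line drawing} of a plane graph on the grid $W\times H$ places the vertices at integer points of $[0,W]\times[0,H]$ so that the edges, drawn as segments, do not cross and realise the given embedding. Every plane graph with $n$ vertices has such a drawing with $W,H=O(n)$~\cite{FPP,Sch}. Nested cycles show that this order is needed in the worst case.

This article deals with \emph{irreducible triangulations}: simple plane graphs whose outer face is a 4-gon, whose inner faces are triangles, and in which every 3-cycle bounds a face. Miura, Nakano and Nishizeki~\cite{MNN}, improving on He~\cite{He}, draw them on the grid $(\lceil n/2\rceil-1)\times\lfloor n/2\rfloor$. Fusy~\cite{Fusy} gave a face-counting algorithm and proved, through a bijection with ternary trees, that on a uniformly random input its grid size is $11n/27\times 11n/27$ up to $O(\sqrt n)$. His algorithm has been generalised by Bernardi, Fusy and Liang~\cite{BFL}. For random simple triangulations, the algorithm of Bonichon, Felsner and Mosbah~\cite{BFM} gives about $7n/8\times7n/8$. We know of no published subquadratic bound on the area for either family. Our result determines the order of the area for irreducible triangulations.

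\begin{theorem}\label{main}
For every $\epsilon>0$ there is a constant $\kappa$ such that a uniformly random rooted irreducible triangulation with $n$ inner vertices has the following properties with probability tending to $1$.
\begin{enumerate}
\item It has a straight-line drawing on every grid $W\times H$ with $WH\ge\kappa n$ and $\min(W,H)\ge n^{1/4+\epsilon}$. In particular it has one on a square grid of side $O(\sqrt n)$.
\item Each of its drawings satisfies $(W+1)(H+1)\ge n$ and $\min(W,H)\ge c\,(n/\log n)^{1/4}$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

The general plan comes from separator-based circuit layout~\cite{Lei,Val,DLT}. A piece with $m$ vertices is drawn in a rectangle, and is split in two by a cut of length about $m^{1/4}$, which is much less than $\sqrt m$. In circuit layout the edges of the cut are routed with bends. Here they must stay straight, and a split may waste only a vanishing fraction of the area. We therefore surround each piece by concentric cycles of the triangulation, which take over the role of the bends.

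Section~\ref{sec:disc} shows how to draw a disc whose boundary is prescribed. The method goes back to Tutte~\cite{Tutte}. Chambers, Eppstein, Goodrich and L\"offler~\cite{CEGL} obtained polynomial resolution when the corners are prescribed. We need to prescribe all boundary vertices, and do so by reusing the barycentric weights of a Schnyder drawing, as is done in morphing~\cite{FG}. Section~\ref{sec:skel} constructs the concentric cycles from a coarse \emph{skeleton}, which is a relative neighbourhood graph~\cite{Tou} on a perturbed net. Section~\ref{sec:draw} gives the drawing, under two deterministic hypotheses.

Section~\ref{sec:random} verifies these hypotheses. It uses Fusy's bijection, with labels in the manner of~\cite{CS,AA} (see also~\cite{BG}), and a form of the spatial Markov property of~\cite{AS}.

\section{Drawing a disc with a prescribed boundary}\label{sec:disc}

\subsection{Definitions}
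Add a vertex $\infty$ adjacent to the four outer vertices. This gives a 4-connected triangulation $T$ of the sphere with $N=n+5$ vertices. Distances $d$ and closed balls $B(v,r)$ are taken in $T$. A \emph{disc} is a closed region bounded by a cycle and not containing $\infty$. We write $|D|$ for its number of vertices. A \emph{chord} is an inner edge of $D$ with both ends on the boundary.

We use two standard facts. A minimal set separating two connected vertex sets of $T$ is an induced cycle. The inner vertices of a chordless disc, if there are any, form a connected set adjacent to every boundary vertex.

A \emph{drawing} of a disc is a placement of its vertices, with real coordinates, in which the boundary is a convex polygon and every face is a positively oriented triangle. It is planar, by a degree argument. A drawing in the unit square has \emph{resolution} $a$ if all faces have area at least $a$. The \emph{width} of a triangle is its smallest altitude. If such a drawing is stretched to a $W\times H$ rectangle, all faces have width at least $a\min(W,H)$. The letters $C,c$ denote positive absolute constants, which may change from line to line.

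\subsection{Schnyder drawings}
Consider a 3-connected plane graph with three marked outer vertices. A Schnyder wood associates with each vertex $v$ a partition of the inner faces into regions $R_1(v),R_2(v),R_3(v)$. If $v$ lies on a face $F\in R_i(v)$, call $i$ the label of $v$ in $F$. Felsner~\cite{Fel} proved the following.
\begin{itemize}
\item If $u$ lies in the closed region $R_i(v)$, then $R_i(u)\subseteq R_i(v)$.
\item All three labels occur around each inner face. The ends of each edge have different labels in some incident inner face.
\item Barycentric coordinates proportional to the numbers of faces in the $R_i(v)$ give a convex drawing, whose boundary is the triangle on the marked vertices.
\end{itemize}
We also count faces with weights, as in~\cite{FZ}. The outer triangle is $(0,0),(1,0),(0,1)$.

\begin{fact}\label{schnyder}
If the inner faces have positive weights $w(F)$ of sum $1$, the drawing is still convex. The vertices of $F$ lie on the boundary of a triangle with sides parallel to the outer ones, at distance at least $w(F)$ from its corners. Each edge is at least as long as the smallest weight of an incident inner face.
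\end{fact}
\begin{proof}
By region inclusion, the vertices of $F$ with label $i$ have the same $i$-th coordinate. It exceeds that of the other vertices of $F$ by at least $w(F)$. This gives the last two assertions. Hence no face degenerates, and no two consecutive vertices collide, when the weights move continuously from equal weights.
\end{proof}

\subsection{Filling a convex polygon}
\begin{lemma}\label{fill}
Let $Q$ be a disc with $q$ vertices. Suppose its boundary is drawn as a convex polygon in the unit square, that no chord lies along a side, and that any three non-collinear boundary vertices span area at least $a$. Then this extends to a drawing of $Q$ with resolution $a/(4q^2)$.
\end{lemma}
\begin{proof}
Cutting along the chords, we may assume that $Q$ is chordless, hence a face or 3-connected. Mark three corners of the polygon, and let $\Gamma_0$ be the Schnyder drawing with equal weights. If there are $f<2q$ faces, each has area at least $1/(2f^2)$ in $\Gamma_0$.

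In $\Gamma_0$, write each inner vertex $v$ as a convex combination $\sum_w p_{vw}w$ of its neighbours. Let $P=(p_{vw})$ be restricted to inner vertices. Then $I-P$ is invertible, since a set of inner vertices closed under these weights would have no extreme point. Let $\Gamma$ solve the same linear system with the prescribed boundary.

Let each inner vertex $v$ point to $w$ with probability $p_{vw}$, independently, and condition on there being no directed cycle. Let $\bar v$ be the boundary vertex reached from $v$. In both $\Gamma_0$ and $\Gamma$, signed areas satisfy
\begin{equation}\label{forest}
\area(v_1,v_2,v_3)=\EE\,\area(\bar v_1,\bar v_2,\bar v_3).
\end{equation}
This is a case of the all-minors matrix-tree theorem, and can be seen as follows. Take vectors with one coordinate per inner vertex and three extra coordinates. Let $e_v$ be the unit vector for an inner vertex, and $(1,x,y)$ in the extra coordinates for a boundary vertex at $(x,y)$. The matrix with rows $\sum_wp_{vw}(e_v-e_w)$, for inner $v$, and $e_{v_1},e_{v_2},e_{v_3}$ has determinant $2\det(I-P)\area(v_1,v_2,v_3)$. Expand this determinant and $\det(I-P)$ by linearity in the rows. Choices containing a cycle contribute $0$ to both. The others contribute $2\area(\bar v_1,\bar v_2,\bar v_3)$ and $1$, times their probability.

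Let $v_1v_2v_3$ be a face. If the $\bar v_i$ are distinct, they are reached by disjoint paths, so they have the same cyclic order as the $v_i$. Thus the random area in~\eqref{forest} is nonnegative. In $\Gamma_0$ it is at most $1/2$, so it is nonzero with probability at least $1/f^2$. Boundary vertices that are collinear in $\Gamma$ are collinear in $\Gamma_0$. Hence the face has area at least $a/f^2$ in $\Gamma$.
\end{proof}

To check the hypothesis on areas, note that the area of a triple in cyclic order is nonnegative and affine in each point. So points on the sides of a convex polygon can be moved to its corners, one side at a time. A single point costs its relative distance to the nearer end of its side. Two points on one side cost their relative distance to each other. In particular, subdividing the sides with relative spacing at least $\delta$ costs at most a factor $\delta^3$.

\subsection{Thin discs}
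A \emph{polygonal disc} is a disc whose boundary is divided by at most six \emph{corners} into \emph{sides}, no chord having both ends on one side. Its \emph{standard placement} on a strictly convex polygon sends corners to corners, and spaces the other vertices of each side evenly in the middle third of that side. The disc is \emph{$t$-thin} if every vertex is within distance $t$ of the boundary, and every boundary vertex is joined to two different sides by paths of length at most $t$ in the disc.

\begin{lemma}\label{thin}
Let $Q$ be a polygonal disc with $q$ vertices, in standard placement on a polygon in the unit square. Suppose any three corners span area at least $a$. Then $Q$ has a drawing with resolution $ca/q^3$. If $Q$ is $t$-thin, and balls of radius $4t$ centred in $Q$ have at most $V$ vertices, then $Q$ has a drawing with resolution $ca/(qV^5)$.
\end{lemma}
\begin{proof}
By the remark above, non-collinear boundary triples span area at least $ca/q$, since only a pair of non-corner vertices on one side costs more than a constant. Lemma~\ref{fill} gives the first claim.

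Call \emph{rung} an induced path of length at most $t$ through the interior of $Q$, between boundary vertices that are not on a common side. By thinness, every boundary vertex is within distance $t$ in $Q$ of a corner or a rung. Take a maximal family of disjoint rungs, and draw them as evenly subdivided segments. They cut $Q$ into convex cells.

A cell has at most six rungs, since each of them skips a corner. Each vertex of the cell is within distance $3t$ of one of its rungs or of a corner of $Q$ lying on it. So the cell has at most $12V$ vertices. Its non-collinear boundary triples span area at least $ca/(qV^3)$. Apply Lemma~\ref{fill} to each cell.
\end{proof}

\section{Skeletons and their concentric cycles}\label{sec:skel}

\subsection{Regular vertices}
We may assume $\epsilon<1/4$. Fix $\beta=1/4+\epsilon/2$ and $\alpha\in(1/\beta,4)$. Choose an integer $K$ large in terms of these numbers, and then $L_0$ large in terms of $K$. A \emph{scale} is an integer $L\ge L_0$. It comes with the parameters
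\[
\lambda=L^5,\quad s=L^6,\quad \rho=L^{13},\quad R=L^{27},\quad \eta=L^{-5},\quad
m_0=L^{K^6},\quad m_1=L^{K^7},\quad m_2=L^{K^8}.
\]
We write $X\pl Y$ for $X\le L^CY$. The exponent $C$ does not depend on $K$.

A \emph{pocket} of a ball is a component of its complement. A ball with $k$ vertices has at most $2k$ pockets, since they lie in distinct faces of the graph it induces. An \emph{$L$-pocket at $v$} is a pocket of $B(v,L^{28})$, provided this ball has at most $L^{113}$ vertices.

A \emph{chain} of length $h$ is a sequence of $L$-pockets $U_1\supset\dots\supset U_h$, where each $U_{i+1}$ is an $L$-pocket at a vertex of $U_i$, and $|U_i\setminus U_{i+1}|\ge m_0$ for $1\le i\le h$, with $U_{h+1}=\emptyset$. The \emph{rank} of an $L$-pocket is the greatest length of a chain starting with it. The rank is $0$ when the pocket has fewer than $m_0$ vertices.

A vertex $v$ is \emph{$L$-regular} if the following conditions hold.
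\begin{description}
\item[R1.] $\min(N,r^4/L)\le|B(v,r)|\le Lr^4$ for $1\le r\le m_2$.
\item[R2.] Every $L$-pocket at $v$ with at most $m_2$ vertices has rank less than $K^3$.
\end{description}
A \emph{domain} at scale $L$ is a set $U$ of at most $m_2$ vertices, all $L$-regular, whose complement $O$ is connected and contains $\infty$.

\subsection{The skeleton of a domain}
\begin{lemma}\label{skeleton}
Given a domain $U$, there is a connected planar graph $G$, whose vertices, called \emph{sites}, are a root $o$ and some vertices of $U$, and there are connected sets $M_u$ indexed by the sites, such that:
\begin{description}
\item[S1.] The sets $M_u$ are at mutual distance at least $2\lambda$, and every vertex is within $\rho$ of one of them. For $u\ne o$ we have $u\in M_u\subseteq B(u,2\rho)$, and $u$ has degree at most $L^3$ in $G$. The set $M_o$ contains all vertices within $\rho/4$ of $O$. Each of its vertices is joined to $O$ in $M_o$ by a path of length at most $\rho$.
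\item[S2.] Each edge $e=uv$ has a \emph{midpoint} $z_e$, lying on a path $\gamma_e\subseteq B(z_e,\lambda+1)$ from $M_u$ to $M_v$. We have $d(z_e,M_w)\ge s/2$ for $w\ne u,v$. Distinct midpoints are at distance at least $s$.
\item[S3.] Each edge $e=uv$ on a cycle of $G$ has three \emph{wires}. These are paths of length $2\lambda$ from $M_u$ to $M_v$, inside $B(z_e,32\lambda)$, at mutual distance at least $6\lambda$.
\item[S4.] If a vertex $x$ is within $3\rho/2$ of both $M_u$ and $M_v$, then $u$ and $v$ are joined by a path of $G$ whose midpoints lie in $B(x,R)$.
\end{description}
\end{lemma}
\begin{proof}
\emph{Sites.} Take a maximal set of vertices at distance at least $\rho$ from each other and from $O$, and add $o$. By R1, at most $CL^2<L^3$ sites lie within $10\rho$ of a given non-root site. Put $X_o=O$ and $X_u=B(u,r_u)$, with radii $r_u\le\rho/10$ to be chosen. Write $d_u=d(\cdot,X_u)$ and $\delta(u,v)=d(X_u,X_v)$.

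We require that whenever three sites have all their $\delta$-distances at most $4\rho$, these distances differ pairwise by more than $s$. The difference $\delta(w,u)-\delta(w,v)$ depends only on $r_u-r_v$, where $r_o=0$. So the radii can be chosen one by one, each avoiding at most $L^6(2s+1)<\rho/10$ values.

\emph{Edges.} Join $u$ and $v$ if no site $w$ has $\max(\delta(u,w),\delta(v,w))<\delta(u,v)$. For an edge $e=uv$, let $\pi_e$ be a shortest path from $X_u$ to $X_v$, and let $z_e$ be its middle vertex, rounded either way. Some site is within $\rho$ of $z_e$, which forces $\delta(u,v)\le3\rho$. This gives the degree bound. By the choice of radii, every other site $w$ has $\max(\delta(u,w),\delta(v,w))>\delta(u,v)+s$. Hence
\begin{equation}\label{margin}
d_w(z_e)\ge\max(d_u(z_e),d_v(z_e))+s,\qquad\text{and so}\qquad d_w\ge\min(d_u,d_v)+s\ \text{ on }\pi_e.
\end{equation}
In particular $d_u(z_e),d_v(z_e)\le\rho$.

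Let $V_u$ be the set where $d_u\le d_w-2\lambda$ for all $w\ne u$. It contains $X_u$ and is stable under moving towards $X_u$. Each function $d_u-d_w$ is 2-Lipschitz. So the $V_u$ are at mutual distance at least $2\lambda$, and~\eqref{margin} gives S2 for the sets $V_u$, with $\gamma_e$ the central part of $\pi_e$. Thus $G$ is a minor of $T$, and is planar.

\emph{Wires.} Let $e=uv$ lie on a cycle of $G$, with $v\ne o$, and let $i\in\{1,2,3\}$. By~\eqref{margin}, the paths $\pi$ of the other edges of the cycle avoid $B(z_e,30\lambda)$, and so do the sets $X_w$. So the two parts of $\pi_e$ outside $B(z_e,10i\lambda)$ are connected to each other outside this ball. The sphere of radius $10i\lambda$ therefore contains a cycle separating them from $z_e$.

This cycle meets $\pi_e$ in a vertex of $V_v$ and in a vertex of $V_u$. Follow it from the first of these until the distance to $V_u$ equals $2\lambda$. Add the path followed to $V_v$, and take as a wire a shortest path from its tip to $V_u$. The enlarged sets are the $M_u$. Since $s$ is much larger than $\lambda$, they satisfy S1--S3.

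\emph{Proof of S4.} We have $d_u(x),d_v(x)\le3\rho$, so $\delta(u,v)\le6\rho$. If $uv$ is not an edge, replace it by two pairs $uw,wv$ with smaller $\delta$, and repeat. There are at most $6\rho$ rounds. One site of each pair is not the root, and its set $X$ has diameter at most $\rho/5$. So the distance from $x$ to the sets involved grows by at most $7\rho$ per round, and all midpoints lie within $50\rho^2\le R$ of $x$.
\end{proof}

The \emph{owner} of a vertex $x$ is a site $u$ minimising $d(x,M_u)$. By S4, a path of length $\ell$ in $U$ (its last vertex may be in $O$) gives a walk in $G$ between the owners of its ends. This walk has length $\pl\ell$, and its midpoints lie within $R$ of the path.

\subsection{Bonds and framed discs}
A \emph{bond} is a set $S$ of non-root sites such that $S$ and its complement $S^c$ are both connected in $G$. Edges from $S$ to $S^c$ are its \emph{cut edges}. Put $M_S=\bigcup_{u\in S}M_u$ and
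\[
f_S(x)=d(x,M_S)-d(x,M_{S^c}).
\]
The \emph{core} of $S$ is $\{f_S\le-2\lambda\}$, and its \emph{band} is $\{|f_S|<2\lambda\}$. By S4, every vertex of the band is within $R$ of the midpoint of a cut edge.

The function $f_S$ is 2-Lipschitz. It does not increase along a shortest path to $M_S$, and does not decrease along one to $M_{S^c}$. The core contains $M_S$ and the paths $\gamma_e$ of the edges within $S$. So the sets $\{f_S\le\theta\}$ are connected for $\theta\ge-2\lambda$. Likewise the sets $\{f_S\ge\theta\}$ are connected for $\theta\le2\lambda$.

For $1\le j<\lambda$, the neighbours of $\{f_S<-2j\}$ separate it from $\{f_S>-2j+1\}$. Choose a minimal separator among these neighbours. It is an induced cycle $Z_j(S)$, and bounds a disc $D_j(S)$. The interior of this disc contains $\{f_S<-2j\}$, and $f_S\le-2j+1$ on the disc.

If $S_1\subseteq S$ then $f_{S_1}\ge f_S$, so $D_{j_1}(S_1)$ lies strictly inside $Z_j(S)$ for $j_1>j$. If $S_1$ and $S_2$ are disjoint then $f_{S_1}+f_{S_2}\ge0$, so their discs are disjoint. Along a wire of a cut edge, $f_S$ takes the values $-2\lambda,-2\lambda+2,\dots,2\lambda$. So the wire crosses each $Z_j(S)$ in a single vertex, and these vertices are consecutive on the wire.

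\begin{lemma}\label{monotone}
Every vertex of $D=D_j(S)$ is joined to $M_S$ by a path of length at most $3\rho$ in $D$. Every vertex not interior to $D$ is joined to $M_{S^c}$ by a path of length at most $2\rho$ avoiding the interior of $D$.
\end{lemma}
\begin{proof}
Let $J=\{f_S<-2j\}$. In the first case, follow a shortest path to $M_S$. If it meets $Z_j(S)$, step into $J$ and take a new shortest path, which stays in $J$.

In the second case, a shortest path to $M_{S^c}$ has length at most $\rho+2\lambda$ and avoids $J$. The set $J$ is connected and adjacent to all of $Z_j(S)$. So any excursion of the path into the interior of $D$ joins two consecutive vertices of $Z_j(S)$, and can be replaced by an edge.
\end{proof}

If $S$ has at least two cut edges, they lie in one 2-connected block of $G$, and they all have wires. In that case, for $10\le j\le\lambda/2$, we call $D_j(S)$ a \emph{framed disc} once four corners have been chosen where such wires cross its boundary. Let $\nu(S)$ be the number of sites of $S$ in that block. We call $S$, and its discs, a \emph{leaf} if $\nu(S)=1$.

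\subsection{Splitting a bond}
\begin{lemma}\label{bond}
Let $D=D_j(S)$ be a framed disc that is not a leaf. Then $S$ splits into two bonds $S_1,S_2$ such that any two of $S_1,S_2,S^c$ are joined by an edge, $\nu(S_i)\le(1-1/(3L^3))\nu(S)$, and the number of edges between $S_1$ and $S_2$ is $\pl|D|^{1/4}$.
\end{lemma}
\begin{proof}
We work in the block. Every other site follows the vertex of the block to which it is attached. Give each site of $S$ in the block the weight $1/\nu(S)$, and contract the part of the block outside $S$ to a vertex $o'$.

By R1, a ball of radius $\lfloor(L|D|)^{1/4}\rfloor+1$ centred in $D$ is not contained in $D$. So every site is at distance $\pl|D|^{1/4}$ from $o'$ in the contracted graph. By the Lipton--Tarjan lemma~\cite{LT}, there are two shortest paths from $o'$ whose removal leaves components of weight at most $2/3$. Let $X$ be their vertex set without $o'$, so that $|X|\pl|D|^{1/4}$.

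Contract each of these components to a vertex. The resulting graph is 2-connected, because $X\cup\{o'\}$ is connected. Let $H$ be this graph minus $o'$. It is connected and has at most $L^3|X|$ edges. For $z\in H$, the graph $H-z$ has at most $L^3$ components, and at most two if $z\notin X$. It suffices to split $H$ into two connected parts, both adjacent to $o'$ and of weight at least $\theta=1/(3L^3)$.

If $z$ is a cut vertex of $H$, every component of $H-z$ is adjacent to $o'$. We are done if one of them has weight in $[\theta,1-\theta]$. Otherwise, orient each edge of the block-cut tree of $H$ towards its heavy side, and take a sink. The sink is not a cut vertex, since the total weight would then be less than $2/3+L^3\theta=1$.

So the sink is a block. Group each of its vertices with what hangs from it. Each group has weight at most $2/3$, and two distinct groups are adjacent to $o'$. Take an $st$-numbering of the block from one of these groups to the other. All its prefixes and suffixes are connected, and some prefix has weight in $[1/6,5/6]$.
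\end{proof}

Since $\nu(S)\le m_2$, a leaf is reached after at most $L^4$ successive splits.

\subsection{Necks}
Suppose all cut edges of a bond $S$ are incident to one site $u\in S$. This happens for a leaf, and for a bond with a single cut edge. Then the band lies in $B(u,L^{28})$. So each $L$-pocket at $u$ lies in the core of $S$ or in $\{f_S\ge2\lambda\}$. We call those in the core the \emph{pockets of $S$}. There are $\pl1$ of them, and they cover all but $\pl1$ vertices of $\{f_S<2\lambda\}$.

\begin{fact}\label{root}
Suppose the domain $U$ is an $L$-pocket at $v$. Then $B(v,2L^{28})$ has $\pl1$ vertices. There are $\pl1$ components of $G-o$, and each is a bond. Every vertex of $U$ outside $B(v,2L^{28})$ lies in the core of one of them.
\end{fact}
\begin{proof}
The first claim is R1 at a vertex of $U$ adjacent to $O$. The ball contains every vertex of $U$ within $2R$ of $O$. These include the vertices owned by $o$, and those within $R$ of the midpoint of an edge at $o$. In particular they include the bands of all components.
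\end{proof}

\section{Application to straight-line drawing}\label{sec:draw}

A framed disc is \emph{$A$-drawable} if the following holds for every rectangle of area at least $A$ with both sides at least $A^\beta$: for some cyclic assignment of corners, the standard placement extends to a drawing in which all faces have width at least $1$. The assignment differing by a half turn then works too. By Lemma~\ref{thin}, every framed disc $D$ is $|D|^C$-drawable.

For a framed disc $D=D_j(S)$ at scale $L$, let $b(D)$ count the vertices of $D$ within distance $R$ of the midpoint of a cut edge of $S$. Its \emph{potential} is
\[
\Phi(D)=|D|+b(D)^\alpha+L^K.
\]

\subsection{Crossing an annulus}
\begin{lemma}\label{annulus}
Let $D'=D_{j'}(S')$ be a framed disc. Let $Z$ be the outer 4-gon, or a cycle $Z_j(S)$, possibly of another skeleton, with four corners on wires. Assume that $Z_{j'-9}(S')$ lies strictly inside $Z$. In the second case, assume also that $Z_{j'-5}(S')$ lies strictly inside $Z_{j+4}(S)$.

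Then there are two matchings between the corners of $Z$ and those of $D'$, differing by a quarter turn, each realised by four disjoint paths that cut the annulus into polygonal discs. If every vertex of the annulus is joined to both of its boundaries by paths of length at most $t$ in the annulus, these discs are $(4t+2)$-thin.
\end{lemma}
\begin{proof}
Give $Z'=Z_{j'-5}(S')$ the corners on the same wires as those of $D'$. Let $X$ be a set of at most three vertices. It misses one of the four cycles $Z_{j'-9}(S'),\dots,Z_{j'-6}(S')$ and one of the four wires. So some corner of $Z'$ is joined, off $X$, to a cycle that avoids $X$ and lies strictly between $Z$ and $Z'$. The same holds for $Z=Z_j(S)$. As $T-X$ is connected, the two cycles meet or are joined in $T-X$ by a path lying between them. If $Z$ is the outer 4-gon, use instead a path from the first cycle to $Z$.

By Menger's theorem, the corners of $Z$ and $Z'$ are joined by four disjoint paths through the open annulus between them. Continuing along the wires gives one matching.

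For the other matching we use a fifth wire, which exists since $S'$ has at least six. Number the four wires cyclically so that the fifth lies between wires $4$ and $1$. On the five cycles $Z_{j'-5}(S'),\dots,Z_{j'-1}(S')$, successively move a path from wire $4$ to $5$, from $3$ to $4$, from $2$ to $3$, from $1$ to $2$, and from $5$ to $1$.

For either matching choose the paths of least total length. Then no path has a shortcut through the interior of an adjacent disc $Q$, so the sides of $Q$ are chordless.

It remains to prove thinness. A short path from one boundary of the annulus to the other reaches a second side of $Q$ no later than it leaves $Q$. So consider a non-corner vertex $x$ on one of the four paths, $P$. Divide the boundary vertices of $Q$ into three arcs: the part of $P$ up to $x$, the rest of $P$, and the remaining vertices. Colour each vertex of $Q$ by the arc of a nearest boundary vertex. Sperner's lemma gives a tricoloured face, hence three vertices, one on each arc, joined through the interior by paths of length at most $2t+1$. The two on $P$ are within $2t+1$ along $P$, and $x$ lies between them. So $x$ is within $4t+2$ of the third arc.
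\end{proof}

Whatever rectangle is given to a drawable disc $D'$, one of the two matchings agrees with an assignment of corners that works for $D'$. We always use that matching.

\subsection{The splitting step}
\begin{lemma}\label{split}
Let $D=D_j(S)$ with $|D|>m_0$ and $10\le j\le\lambda/2-11$. Let $S_1,S_2$ be given by Lemma~\ref{bond}, and let $D_i=D_{j+11}(S_i)$ with any choice of corners. Then $\Phi(D_1)+\Phi(D_2)\le(1+\eta)\Phi(D)$. Moreover, the corners of $D$ can be chosen so that, if each $D_i$ is $A_i$-drawable, then $D$ is $A$-drawable with
\[
A=(1+10\eta)\max(A_1+A_2,\Phi(D)).
\]
\end{lemma}
\begin{proof}
Let $b'\pl|D|^{1/4}$ count the vertices within $R$ of the midpoint of an edge between $S_1$ and $S_2$. Then $b(D_1)+b(D_2)\le b(D)+b'$, and
\[
(b(D)+b')^\alpha\le(1+\eta)\,b(D)^\alpha+C\eta^{-3}b'^\alpha .
\]
Since $\alpha<4$ and $|D|>m_0$, we have $C\eta^{-3}b'^\alpha+L^K\le\eta|D|$. This proves the first claim. Vertices of $D$ that are interior to neither $D_i$ lie in the band of $S_1$ or $S_2$. So their number is $q\le b(D)+b'\pl\Phi(D)^{1/\alpha}$.

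Put $Z=Z_j(S)$ and $Z^i=Z_{j+1}(S_i)$. For each pair among $S_1,S_2,S^c$, take two wires of an edge joining them. This gives six disjoint induced paths, two between each pair of the cycles $Z,Z^1,Z^2$. Their ends serve as the corners of these cycles. They cut the region between the three cycles into three quadrilaterals and two hexagons.

By Lemma~\ref{monotone}, each vertex on one of the cycles is joined to another of them by a path of length at most $3\rho$ in this region. Every vertex is within $\rho$ of some $M_u$, and the six paths have length at most $2\lambda$. So the five discs are $3\rho$-thin. Lemmas~\ref{monotone} and~\ref{annulus} cut the annulus between $Z^i$ and $D_i$ into four $C\rho$-thin discs.

Take a $W\times H$ rectangle with $W\ge H\ge A^\beta$ and $WH\ge A$, and rescale it to the unit square. Put the two corners of $Z$ wired to $Z^1$ on the left side. Let $\tau=\eta^2$, and let $\xi$ be a multiple of $\tau$. Draw $Z^1$ and $Z^2$ as the trapezoids
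\begin{gather*}
(\tau,\tau),\ (\xi-\tau,2\tau),\ (\xi-\tau,1-2\tau),\ (\tau,1-\tau),\\
(\xi+\tau,2\tau),\ (1-\tau,\tau),\ (1-\tau,1-\tau),\ (\xi+\tau,1-2\tau).
\end{gather*}
Give $D_1$ the rectangle $[3\tau,\xi-3\tau]\times[3\tau,1-3\tau]$, and give $D_2$ the rectangle $[\xi+3\tau,1-3\tau]\times[3\tau,1-3\tau]$. We can choose $\xi$ so that the $i$-th rectangle has horizontal side at least $(1-3\eta)A_i/(A_1+A_2)+\eta$.

All thirteen thin discs are then strictly convex polygons with corners in $\tau\mathbb Z^2$. By R1 and Lemma~\ref{thin}, they have drawings with resolution $L^{-C}/q$. At true size their faces have width at least $L^{-C}\Phi(D)^{\beta-1/\alpha}\ge1$, because $\Phi(D)\ge L^K$.

At true size, the rectangle of $D_i$ has area at least $(1-4\eta)(1+10\eta)A_i\ge A_i$. Its sides are at least $\eta\sqrt A\ge A^\beta$ and $(1-6\tau)A^\beta\ge A_i^\beta$. So $D_i$ can be drawn in it.
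\end{proof}

We use the lemma in the following form, for $\Lambda\ge1$ and $E_i\ge0$:
\begin{equation}\label{rec}
\begin{gathered}
\text{if each $D_i$ is $\Lambda(\Phi(D_i)+E_i)$-drawable,}\\
\text{then $D$ is $(1+12\eta)\Lambda(\Phi(D)+E_1+E_2)$-drawable.}
\end{gathered}
\end{equation}
Starting from $j=10$, the index stays below $10+11L^4\le\lambda/2$. The factors $1+12\eta$ along a branch have product at most $1+C/L$.

\subsection{Changing the scale}
\begin{lemma}\label{scale}
Let $D=D_j(S)$ be a framed disc at scale $L$ with $|D|\le m_1$. Let $L'=\lceil|D|^{1/K^8}\rceil$. Assume that $L'\ge L_0$ and that all vertices of $D$ are $L'$-regular. Then $D$ contains a framed disc $D'=D_{10}(S')$ at scale $L'$ with $\Phi(D')\le\Phi(D)$. If $D'$ is $A'$-drawable, then $D$ is $(1+10\eta)\max(A',\Phi(D))$-drawable.
\end{lemma}
\begin{proof}
Primes refer to the skeleton, at scale $L'$, whose domain is the interior of $D_{j+5}(S)$. We have $L'\le2L^{1/K}$, so $R'\le L$.

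The core $\Omega$ of $S$ is connected and at distance at least $\lambda/3$ from $O'$. By S4, the owners of its vertices lie in one component $S'$ of $G'-o'$. The band of $S'$ is within $2R'$ of $O'$, so $\Omega$ lies in the core of $S'$. Each wire of a cut edge of $S$ runs from $\Omega$ to $O'$, and so passes within $R'$ of the midpoint of a cut edge of $S'$. Two wires at distance at least $6\lambda$ give two distinct cut edges. Hence $D'=D_{10}(S')$ can be framed.

The vertices counted by $b(D')$ lie in the band of $S$, and so does the annulus between the boundaries of $D$ and $D'$. Thus $\Phi(D')\le\Phi(D)$, and the annulus has at most $b(D)$ vertices.

We claim that each vertex of the annulus is joined to both boundaries by paths of length $\pl1$ in it. Inwards, apply Lemma~\ref{monotone} to $D$, since $M_S\subseteq\Omega$. Outwards, apply it to $D'$. This leads, avoiding the interior of $D'$, to a vertex $y\in M'_w$ with $w\notin S'$.

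As $y\notin\Omega$, it is within $2\rho$ of $O'$. A shortest path from $y$ to $O'$ gives a walk in $G'$ from $w$ to $o'$, and up to its first visit to $o'$ this walk avoids $S'$. Its sets $M'_u$ and paths $\gamma'_e$ lie in $\{f_{S'}\ge2\lambda'\}$. By S1 they contain a path from $y$ to $O'$ inside $B(y,4\rho)$, whose length is $\pl1$ by R1. From $O'$, Lemma~\ref{monotone} applied to $D_{j+5}(S)$ leads to the boundary of $D$. This proves the claim.

Now Lemma~\ref{annulus} applies. Give $D'$ the rectangle $[\tau,1-\tau]^2$, with $\tau=\eta^2$, and conclude as in Lemma~\ref{split}.
\end{proof}

\subsection{Drawing a leaf}
A large leaf is attached to the rest by a narrow neck. For such discs we accept the loss of a power of $L$.

\begin{lemma}\label{holes}
Let $D=D_j(S)$ be a framed disc. Let $D_{10}(S_1),\dots,D_{10}(S_g)$ be $A$-drawable framed discs, possibly of other skeletons. Assume that the discs $D_1(S_i)$ are disjoint and lie strictly inside $Z_{j+1}(S)$. Let $p\ge4$ bound $g$ and the lengths of the cycles $Z_1(S_i)$. Let $q$ bound the number of vertices of $D$ interior to no $D_{10}(S_i)$. Then $D$ is $p^C(A+q^C)$-drawable.
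\end{lemma}
\begin{proof}
We work in the unit square. Consider the graph between $Z_{j+1}(S)$ and the cycles $Z_1(S_i)$, which bound faces that we call holes. These cycles are disjoint and induced, so any two faces meet in at most a vertex or an edge. Hence the graph is 3-connected.

Mark the vertices of $Z_{j+1}(S)$ on the wires from the corners $(0,0),(1,0),(0,1)$ of $D$. Give weight $q$ to the holes and to the faces sharing an edge with them, and weight $1$ to the other faces. The total weight is at most $Cp^2q$. Take the Schnyder drawing in the triangle $(\frac14,\frac14),(\frac12,\frac14),(\frac14,\frac12)$.

Its faces have area at least $(pq)^{-C}$, since the weights are integers. By Fact~\ref{schnyder}, each hole is a convex polygon whose non-collinear triples span area at least $p^{-C}$. Outside the triangle, the three wires delimit three strictly convex cells.

Consider one hole, and write $Z_1,\dots,Z_{10}$ for its cycles. The four wires through the corners of $Z_{10}$ have four feet on $Z_1$. Suppose these are collinear. Take a vertex of $Z_1$ off their line. As $Z_1$ is induced, this vertex is joined to $Z_2$ through the interior of the hole. Continue along $Z_2$ to the first of the four wires, and reroute that wire. In all cases we obtain four disjoint induced paths from $Z_1$ to the corners of $Z_3$, whose feet are not all collinear.

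Now draw the following cycles, each smaller than the previous one by a factor $p^{-C}$.
\begin{itemize}
\item The corners of $Z_3$ lie on the rays from the centroid of the feet to the feet, at equal distances from the centroid.
\item The corners of $Z_4$ lie on the diagonals of $Z_3$, at equal distances from their crossing point. So $Z_4$ is a rectangle.
\item $Z_5$ is a concentric square with parallel sides.
\item $Z_6,\dots,Z_{10}$ are concentric squares, each turned by at most $36^\circ$ from the previous one. We turn them so that $Z_{10}$ is axis-parallel, with an assignment of corners that works for its disc.
\end{itemize}
At each step, every outer end of a path lies in the open cone opposite the corresponding inner corner. So all cells are strictly convex. Their sides have length at least $p^{-C}$, and their angles are at least $p^{-C}$ away from $0$ and $\pi$.

Lemma~\ref{fill} fills these cells, and the three outer ones, with resolution $(pq)^{-C}$. Each disc $D_{10}(S_i)$ receives an axis-parallel square of side at least $p^{-C}$. Since $\beta>1/4$, stretching the unit square gives the result.
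\end{proof}

\begin{proposition}\label{leaf}
Every leaf $D$ at scale $L$ is $L^{CK^6}|D|$-drawable.
\end{proposition}
\begin{proof}
We prove the following by induction on $h$, for numbers $g_h$ and $A_h$ with $g_0=1$, $A_0=m_0^C$, $g_{h+1}\pl g_h$ and $A_{h+1}\le(Lg_h)^CA_h$.

\begin{quote}
Let $U$ be an $L$-pocket of rank at most $h$ contained in the domain. Then $U$ contains at most $g_h$ disjoint discs $D_1(S_i)$, with boundary lengths $\pl1$. The framed discs $D_{10}(S_i)$ have all but $g_hm_0$ vertices of $U$ in their interiors. Each of them is $A_h|D_{10}(S_i)|$-drawable.
\end{quote}

For $h=0$, take no disc. By Lemma~\ref{holes}, the statement for $h$ implies that
\begin{equation}\label{leafh}
\text{a leaf $D$ whose pockets have rank at most $h$ is $(Lg_h)^CA_h|D|$-drawable.}
\end{equation}

Let $U$ have rank $h+1$. Choose an inclusion-minimal $L$-pocket $U'\subseteq U$ with $|U\setminus U'|<m_0$, and build the skeleton $G$ of $U'$. Every pocket of a bond of $G$ is strictly contained in $U'$, so it misses at least $m_0$ vertices of $U$. Hence it has rank at most $h$.

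By Fact~\ref{root}, it remains to treat $\pl1$ components $S$ of $G-o$. If $S$ has a single cut edge, apply the induction hypothesis to its pockets. Otherwise output $D=D_{10}(S)$, which has $b(D)\pl1$. Split it by Lemma~\ref{split} until all parts are leaves or have at most $m_0$ vertices. Leaves are covered by~\eqref{leafh}, and the small parts are $m_0^C$-drawable. By~\eqref{rec}, $D$ is $(Lg_h)^CA_h|D|$-drawable. This completes the induction.

By R2, the pockets of any leaf have rank less than $K^3$. Since $g_h\le L^{Ch}$ and $A_h\le L^{Ch^2}m_0^C$, the proposition follows from~\eqref{leafh}.
\end{proof}

\subsection{The complete drawing}
Define the \emph{defect} of a vertex $v$ at scale $L$ by
\[
\omega_L(v)=L^{K^9/4}\,\mathbf 1[v\text{ is not $L$-regular}]+\sum_U|U|^{5/4}.
\]
The sum is over the $L$-pockets $U$ at $v$ with $\sqrt{m_1}\le|U|\le\min(m_2,N/2)$. Put $\omega(X)=\sum_{v\in X}\sum_{L\ge L_0}\omega_L(v)$. Let $L_*=\lceil N^{1/K^8}\rceil$. The two hypotheses on $T$ are:
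\begin{description}
\item[H1.] $\omega(T)\le N$.
\item[H2.] For every ball of positive radius with at most $L_*^K$ vertices, the complement $Y$ of a largest pocket has $|Y|\le N^{3/4}$. If $\infty\in Y$, then $|Y|\le L_*^{K^6}$.
\end{description}

\begin{theorem}\label{det}
There is $\kappa=\kappa(\epsilon)$ such that, if $N$ is large and $T$ satisfies H1 and H2, then $T-\infty$ has a straight-line drawing on every grid $W\times H$ with $WH\ge\kappa n$ and $\min(W,H)\ge n^{1/4+\epsilon}$.
\end{theorem}
\begin{proof}
\emph{The first disc.} Start at scale $L=L_*$. By H1, all vertices are $L$-regular. Let $U$ be an inclusion-minimal $L$-pocket that avoids $\infty$ and has more than $N/2$ vertices. There is one, by H2 applied to $B(\infty,L^{28})$. Build the skeleton of $U$.

Apply H2 to the ball of Fact~\ref{root}. Its largest pocket lies in $U$, hence in the core of one component $S$ of $G-o$. This core therefore contains all but $m_0$ vertices of $T$. If $S$ had a single cut edge, H2 would give it a pocket with more than $N/2$ vertices, against the minimality of $U$. So $D_*=D_{10}(S)$ can be framed, and $\Phi(D_*)\le2N$.

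\emph{The recursion.} Treat a framed disc $D$ at scale $L$ as follows, with $L'=\lceil|D|^{1/K^8}\rceil$.
\begin{enumerate}
\item If $|D|>m_1$ and $D$ is not a leaf, split it by Lemma~\ref{split}.
\item If $|D|>m_1$ and $D$ is a leaf, stop. It has a pocket with $m$ vertices, where $|D|\pl m$ and $m\ge\sqrt{m_1}$. Also $m\le N/2$: at the first scale this follows from the minimality of $U$, and at later scales from the size of $D$. By Proposition~\ref{leaf}, $D$ is $m^{5/4}$-drawable, hence $\omega(D)$-drawable.
\item If $|D|\le m_1$ and $L'<L_0$, stop. The disc is $\kappa_0$-drawable, where $\kappa_0=L_0^{CK^8}$.
\item If $|D|\le m_1$, $L'\ge L_0$, and some vertex of $D$ is not $L'$-regular, stop. The disc is $\omega(D)$-drawable, since $|D|^C\le L'^{K^9/4}$.
\item Otherwise pass to scale $L'$ by Lemma~\ref{scale}.
\end{enumerate}
Every terminal disc is $\kappa_0(\Phi(D)+\omega(D))$-drawable. Propagate this bound upwards by~\eqref{rec} and Lemma~\ref{scale}. Along a branch, the steps at scale $L$ cost a factor $1+C/L$ in total, and successive scales are at least halved. Hence $D_*$ is $C\kappa_0N$-drawable.

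\emph{Rounding.} Take a $W/2\times H/2$ rectangle. Put the outer vertices at its corners, and $D_*$ in the concentric rectangle three times smaller. By Lemmas~\ref{annulus} and~\ref{thin}, the annulus can be drawn with resolution $m_0^{-C}\ge n^{-1/4}$, at scale $L_*$. For $\kappa$ large, all faces now have width at least $1$.

Scale by $2$, and move each vertex in a straight line to a nearest integer point. Each vertex moves by at most $\sqrt2/2$, and each face has width at least $2$. So no face degenerates during the motion.
\end{proof}

\section{Analysis of a random triangulation}\label{sec:random}

\subsection{Overview}
It remains to prove H1 and H2 with high probability. The bijection with ternary trees gives estimates on ball volumes with a loss polynomial in $N$. Resampling a pocket removes this loss, and also bounds the frequency of large pockets and of chains. A law of large numbers then gives H1.

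Give each rooted 4-connected triangulation with $N$ vertices the weight $(4/27)^N$. Let $t_N$ be their total weight, and $\PP_N$ the uniform law on them. There are $4(3n)!/(n!\,(2n+2)!)$ rooted irreducible triangulations with $n$ inner vertices~\cite{Fusy}. Adding $\infty$, and deleting the root edge, are injections in the two directions. So $t_N$ is of order $N^{-5/2}$.

By re-rooting, the expected number of vertices of our random $T$ with a given property is at most $CN$ times the $\PP_N$-probability that the root vertex has it.

\subsection{Resampling a pocket}
For $p\ge4$, let $Q_p(z)$ count rooted chordless triangulations of the $p$-gon without separating triangle, by inner vertices. Let $q_p(m)=(4/27)^m[z^m]Q_p$.

\begin{lemma}\label{polygon}
For each $p\ge4$ there is $k_p\le Cp^4$ with $q_p(k_p)>0$ and $q_p(m)\le Cp^{10}m^{-5/2}q_p(k_p)$ for all $m\ge1$.
\end{lemma}
\begin{proof}
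By Brown~\cite{Brown}, the number of rooted simple triangulations of the $p$-gon with $m$ inner vertices, chords allowed, is
\[
\frac{2\,(2p-3)!\,(4m+2p-5)!}{(p-1)!\,(p-3)!\,m!\,(3m+2p-3)!}.
\]
By Lagrange inversion their series is $B_p(x)=\mathrm{Cat}_{p-2}(1-\theta)^{3-2p}(1-(4-6/p)\theta)$, where $x=\theta(1-\theta)^3$. Let $I_p$ count those without separating triangle. Substitution in the faces gives $B_p=B_3^{p-2}I_p(xB_3^2)$. With $t=\theta/(1-\theta)$ this becomes
\[
I_p(z)=\mathrm{Cat}_{p-2}\,(1-t)^{2-p}\bigl(1-(3-6/p)t\bigr),\qquad z=t(1-t)^2 .
\]
The formula also gives the right values $I_2=I_3=1$. Put $I=\sum_{p\ge2}I_py^{p-1}$. Summing the Catalan series, we find $I=(1-t)u$, where
\[
y=(1-t)\,w(1-w),\qquad u=\frac{w(1-(1+t)w)}{1-w}.
\]
Cutting along the chords gives $y=I-I^2-\sum_{p\ge4}Q_pI^{p-1}$. Solving the quadratic equation for $w$ then yields
\[
Q_p(z)=F_p(t):=\frac{(1-t)^{2-p}}{2(1+t)^2}\,[u^{p-1}]\,(t-u)\sqrt{(1-u)^2-4tu}.
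\]

At $z=4/27$ we have $t=1/3$, and the function whose coefficient is taken is $\frac13(1-3u)^{3/2}(1-u/3)^{1/2}$. So $\sum_mq_p(m)\ge c\,p^{-5/2}(9/2)^p$.

For $|t|\le\frac13+\frac1{10p}$ and $|u|\le\frac13-\frac1{10p}$ the radicand does not vanish. Hence $|F_p(t)|\le C(9/2)^p$ on this disc. Next, $dz/dt=(1-t)(1-3t)$, and $dI_p/dt$ vanishes at $t=1/3$. So $Q_p'(z)\le I_p'(z)$ stays bounded as $z\uparrow4/27$. Therefore $H_p(t)=F_p'(t)/((1-t)(1-3t))$ has no pole at $1/3$. Cauchy's estimates give $|H_p'|\le Cp^3(9/2)^p$ for $|t|\le1/3$.

Since $Q_p'(z)=H_p(t)$, Lagrange inversion gives
\[
m(m+1)[z^{m+1}]Q_p=[t^{m-1}]H_p'(t)(1-t)^{-2m}.
\]
On the circle $t=e^{i\varphi}/3$, $|\varphi|\le\pi$, we have $|1-t|^{-2m}\le(9/4)^me^{-cm\varphi^2}$. Therefore
\[
q_p(m)\le Cp^3(9/2)^pm^{-5/2}\le Cp^{11/2}m^{-5/2}\sum_kq_p(k).
\]
So half of $\sum_kq_p(k)$ comes from $k\le Cp^4$. Let $k_p$ give the largest term in this range.
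\end{proof}

The neighbours of a pocket $U$ of $B(v,r)$, for $r\ge1$, form a minimal separator between $U$ and $v$. So they form an induced cycle, of some length $p\le|B(v,r)|$. Its inside can be replaced by any triangulation counted by $Q_p$. This preserves 4-connectivity and the ball, and the new inner vertices form a pocket. It also preserves any other ball disjoint from $U$, and a pocket containing $U$ remains a pocket.

By Lemma~\ref{polygon}, with everything outside $U$ fixed, the fillings with $|U|=m$ weigh at most $Cp^{10}m^{-5/2}$ times those with $|U|=k_p$. We call this comparison \emph{resampling} $U$.

\subsection{Labels on ternary trees}
We recall Fusy's bijection~\cite{Fusy}. Walk around a ternary tree, calling \emph{stems} the edges that lead to leaves. Whenever a stem is followed by two sides of edges, attach it to the next corner so as to close a triangle. Attach the stems that remain at the end to the four outer vertices. A uniform rooted ternary tree with $n$ nodes yields a uniform irreducible triangulation with $n$ inner vertices, once one of the four outer edges is chosen at random as the root.

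Label each corner by the number of stems minus the number of edge sides met so far. Continue the walk periodically; the labels gain $4$ at each turn. Let $\sigma(x)$ be the first corner after the corner $x$ whose label is one less. By induction on the closures, the stem or edge following $x$ leads to $\sigma(x)$ if this corner exists, and to an outer vertex otherwise.

A subtree contributes $+1$, like a stem. So the corners of a node have labels $\ell-1,\dots,\ell+2$ in the first turn, and we call $\ell$ the label of the node. Its three children, when they are nodes, have labels $\ell-1,\ell,\ell+1$. Labels of nodes adjacent in the triangulation differ by at most $8$. Nodes adjacent to an outer vertex have label at most $\ell_{\min}+C$. Following $\sigma$, we see that the distance $d$ from a node of label $\ell$ to any outer vertex satisfies
\begin{equation}\label{labels}
(\ell-\ell_{\min})/8-C\le d\le\ell-\ell_{\min}+C .
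\end{equation}

We compare the uniform tree with the Galton--Watson tree in which each vertex is a node with probability $1/3$. This tree has exactly $n$ nodes with probability of order $n^{-3/2}$, and is then uniform.

\begin{lemma}\label{volume}
Let $v$ be the root vertex and $r\ge1$. Then $\PP_N(|B(v,r)|=k)\le Ck^Ce^{-ck/r^4}$. If $k<N$, this probability is also at most $Ck^Ce^{-cr/k^{1/4}}$.
\end{lemma}
\begin{proof}
We first prove both bounds with $N^C$ in place of $k^C$. Deleting the root edge, we may work with a uniform irreducible triangulation having $v$ as an outer vertex.

\emph{First bound.} Let $\phi_i$ be the Galton--Watson expectation, with root label $i$, of
\[
\exp\bigl(\#\{\text{nodes of label}\le r\}/(2r)^4\bigr)\cdot\mathbf 1[\text{all nodes have positive label}].
\]
Then $\phi_0=2/3$, and $\phi_i=\frac23+\frac13u_i\phi_{i-1}\phi_i\phi_{i+1}$ for $i\ge1$. Here $u_i=e^{1/(2r)^4}$ for $i\le r$, and $u_i=1$ otherwise. Put $h_i=\frac13(i+r)^{-2}$. For $i\ge1$,
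\[
(1-h_{i-1})(1-h_i)(1-h_{i+1})\le e^{-3h_i-2(i+r)^{-4}}\le(1-3h_i)\,e^{-(i+r)^{-4}}\le(1-3h_i)/u_i .
\]
Induction on the height of the tree gives $\phi_i\le1-h_i\le1$. Sum over the possible values of $\ell_{\min}$ and condition on the size. The probability that $k$ nodes have label less than $\ell_{\min}+r$ is thus at most $N^Ce^{-k/(2r)^4}$. Conclude by~\eqref{labels}.

\emph{Second bound.} We may assume $r$ large. If the ball is not the whole graph, the labels range over at least $r-C$ values. Follow the tree from a node of minimal label until the label reaches $\ell_{\min}+\lfloor r/2\rfloor$. One of the two monotone parts of this path has end labels differing by at least $r/5$. By~\eqref{labels}, each subtree hanging from it has at most $k$ nodes whose label is at most that of its root.

By symmetry of the labels, a Galton--Watson subtree violates this last condition with probability at least $c/\sqrt k$. Each of the $3^j$ possible paths of length $j$ from the root is present with probability $3^{-j}$. So by Hoeffding's inequality, the expected number of such paths with both properties is at most
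\[
2\exp(-cr^2/j-cj/\sqrt k)\le2\exp(-cr/k^{1/4}).
\]
In a uniform tree, the subtree below a node is uniform given its size. A union bound over nodes and over $j$ costs a factor $N^C$.

\emph{Removing the loss.} If $k>N/2$ there is nothing to prove. Otherwise the ball has a pocket with at least $N/(4k)$ vertices. Resampling it gives
\[
t_N\,\PP_N(|B(v,r)|=k)\le Ck^CN^{-5/2}\sum_{N'>k}t_{N'}\,\PP_{N'}(|B(v,r)|=k).
\]
The last probability is at most $\min(1,CN'^C\delta)$, where $\delta$ is either exponential. So the sum is at most $C\delta^c$.
\end{proof}

\begin{lemma}\label{lln}
Let $\psi$ be a bounded function of the rooted ball of a fixed radius $r$. Then $\frac1N\sum_{v\in T}\psi(v)$ converges in probability to a constant.
\end{lemma}
\begin{proof}
Consider the subtree below a node $a$ of label $\ell$. Its corners form an interval of the walk. If $\sigma$ leads out of this interval from a corner $x$, or is undefined at $x$, then the label of $x$ is at most the last label of the interval. If $\sigma$ leads into the interval at $x$, the label of $x$ is at most the first label. So the edges at nodes of label at least $\ell+4$ stay in the subtree and are determined by it.

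For a node $v$, let $a(v)$ be its nearest ancestor whose label is smaller by at least $8r+4$. The ball $B(v,r)$ is determined by the subtree below $a(v)$. By Aldous~\cite{Aldous}, for each fixed tree, the proportion of nodes having it as their subtree converges in probability to its Galton--Watson probability, given that the root is a node. So the claim holds for the sum restricted to those $v$ for which $a(v)$ exists and has a subtree with at most $M$ nodes.

As $M\to\infty$, the limiting proportion of such $v$ tends to the expected number of nodes of the Galton--Watson tree for which $a(v)$ is the root. This equals the probability that a walk with uniform steps in $\{-1,0,1\}$ ever reaches $-8r-4$, which is $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\emph{Expected defect.} We work under $\PP_N$ at the root vertex. By Lemma~\ref{volume}, R1 fails with probability at most $m_2^Ce^{-cL^{1/4}}\le L^{-K^9}$.

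For R2, we count marked chains $U_1\supset\dots\supset U_h$ with $h=K^3$ and $|U_1|\le m_2$. Fix the gaps $g_i=|U_i\setminus U_{i+1}|$ and the boundary lengths, which are at most $L^{113}$. For $i=h,\dots,1$ in turn, resample $U_i$ and then forget it and its centre. Resampling gives a factor $\pl g_i^{-5/2}$.

Forgetting costs a factor $\pl g_{i-1}$ when $i>1$, because the centre lies in $U_{i-1}$, which now has $\pl g_{i-1}$ vertices. It costs $\pl1$ when $i=1$. The final triangulation has at least $N-m_2$ vertices, so the corresponding total weight is at most $Cm_2^{5/2}t_N$. Summing over the boundary lengths and over $g_i\ge m_0$, we find that R2 fails with probability at most
\[
Cm_2^{5/2}\bigl(L^Cm_0^{-1/2}\bigr)^{K^3}\le L^{-K^9/3}.
\]

A single resampling shows that, for $m\le N/2$, the expected number of $L$-pockets of size $m$ at the root is $\pl m^{-5/2}$. So the second term of $\omega_L$ has expectation $\pl m_1^{-1/8}$. Altogether, in the random triangulation $T$,
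\[
\EE\sum_v\omega_L(v)\le NL^{-2}\qquad\text{for all }L\ge L_0 .
\]

\emph{Hypothesis H1.} For fixed $L$ and large $N$, the defect $\omega_L(v)$ is a bounded function of a ball of fixed radius. By Lemma~\ref{lln}, $\frac1N\sum_v\omega_L(v)$ converges in probability to a constant, which is at most $L^{-2}$. So for any fixed $L_1$, the scales $L_0\le L\le L_1$ contribute at most $N/2$ with probability tending to $1$. By Markov's inequality, the larger scales contribute more than $N/2$ with probability at most $2/L_1$. As $L_1$ is arbitrary, H1 holds with high probability.

\emph{Hypothesis H2.} Consider a ball at the root with at most $L_*^K$ vertices. Its largest pocket has at least $N/(4L_*^K)$ vertices. Resample that pocket and sum over the radius. The expected number of such balls with $|Y|=j$ is at most $L_*^{CK}j^{-5/2}$.

In $T$, the expected number of balls with $|Y|>N^{3/4}$ is therefore at most $L_*^{CK}N^{1-9/8}$, which tends to $0$. When $\infty\in Y$, re-rooting costs a factor $4j$ instead of $CN$, since $\infty$ has degree $4$. The expected number of such balls with $|Y|>L_*^{K^6}$ is at most $L_*^{CK-K^6/2}$, which also tends to $0$.

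Theorem~\ref{det} now gives the first part of Theorem~\ref{main}.

\emph{Lower bounds.} The vertices occupy distinct grid points, so $(W+1)(H+1)\ge n$. Let $r=\lfloor c(n/\log n)^{1/4}\rfloor$ with $c$ small. Our $T$ has the law $\PP_N$ conditioned on the root vertex $\infty$ having degree $4$, an event of probability bounded below. So Lemma~\ref{volume} with $k=N$ shows that, with high probability, some vertex lies outside $B(\infty,r)$. The spheres of radii $1,\dots,r$ around $\infty$ then contain $r$ disjoint nested cycles around this vertex. Each cycle needs two further rows and two further columns, so $\min(W,H)\ge2r$. \qed

\section{Conclusion}
The least area of a straight-line drawing of a random irreducible triangulation is $\Theta(n)$ with high probability. Up to a factor $n^{\epsilon}$ in the shorter side, linear area is attained for every aspect ratio that is possible at all. The triangulation enters only through the volumes of its balls and the rarity of its narrow necks.

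The constant $\kappa$ produced by the proof is very large, so the face-counting algorithm remains preferable at practical sizes. We have not determined the best constant, nor whether linear area can be reached with height $O(n^{1/4})$. We have also not treated random triangulations with separating triangles, for which Lemma~\ref{annulus} would need a substitute.

\end{document}
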